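# Sharp free Poisson approximation on Wigner chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin and Peccati proved that, in a fixed Wigner chaos of even order, convergence to the centered free Poisson law of rate λ is equivalent to the vanishing of one combination Δ of the third and fourth moments. We show that such convergence is possible only for integer λ, and that it always holds in total variation. For λ ≥ 2, the total variation, Kolmogorov and all Wasserstein distances are of exact order Δ. We also remove the restriction to a fixed chaos: the quadratic Wasserstein distance is at most 70√(Δ/λ) for all λ ≥ 1 and all orders, and here the exponent 1/2 is optimal. The same proofs improve the known semicircular fourth moment bounds.

## 1. Introduction

Let $F=I_q(f)$ be a multiple Wigner integral of order $q\ge1$ with mirror symmetric kernel $f\in L^2(\mathbb R_+^q)$. Mirror symmetry means $f=f^*$, where $f^*(t_1,\dots,t_q)=\overline{f(t_q,\dots,t_1)}$. Write $\varphi$ for the trace, $\kappa_j$ for the free cumulants of $F$, and $Z(\lambda)$ for a centered free Poisson variable of rate $\lambda$. When $\varphi(F^2)=\lambda$, put
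$$\Delta(F)=\varphi(F^4)-2\varphi(F^3)-2\lambda^2+\lambda .$$
Distances between variables are distances between their laws. We use total variation $d_{TV}$, the Kolmogorov distance $d_K$, the Wasserstein distances $W_p$, and the smooth distance of [11],
$$d_{\mathcal C_2}(\mu,\nu)=\sup_{t\ne0}|\hat\mu(t)-\hat\nu(t)|/t^2 .$$

### Previous results

Nourdin and Peccati [12] proved that, for fixed even $q$ and variance $\lambda>0$, one has $F_n\to Z(\lambda)$ in distribution if and only if $\Delta(F_n)\to0$. Bourguin [5] proved an analogue on the free Poisson algebra. Both results are qualitative.

For $q=2$, Nourdin and Poly [14] described all limit laws. Laws in the second chaos are freely infinitely divisible, and for such laws Jaramillo and Vazquez-Becerra [10] bound $W_1$ by the square root of a sum of cumulant differences. I know of no earlier rate for the theorem of [12] when $q>2$.

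More is known for a standard semicircular target $s$, with $\varphi(F^2)=1$.

- Kemp, Nourdin, Peccati and Speicher [11] proved the fourth moment theorem, with a rate for $q=2$.
- Bourguin and Campese [6] proved $d_{\mathcal C_2}(F,s)\le C_q\sqrt{\kappa_4}$ for fully symmetric kernels.
- Cébron [7] proved $W_2(F,s)\le q^{3/4}\kappa_4^{1/4}$ in general, and $W_2(F,s)\le\sqrt{q\kappa_4}$ for fully symmetric kernels.
- Chen and Li [8] recently obtained bounds with the same exponents for sums of two chaoses, under symmetry assumptions or with a remainder.

On classical Wiener chaos, the optimal total variation rate for normal approximation was found in [13]. Optimal Gamma approximation was obtained for the second chaos in [1].

### New results

**Theorem 1.** Let $F$ be a self-adjoint element of the Wigner chaos of order $q\ge1$, with $\varphi(F^2)=\lambda>0$ and $\Delta=\Delta(F)$.

**(a)** One has $\operatorname{dist}(\lambda,\mathbb Z)\le2\sqrt{\lambda\Delta}+8\Delta$. Conversely, for every integer $\lambda\ge1$ and every even $q$, $\Delta$ can be arbitrarily small.

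**(b)** If $\lambda\ge1$, then for every $q$,
$$W_2(F,Z(\lambda))\le70\sqrt{\Delta/\lambda}.$$
For every integer $\lambda\ge1$ there is a sequence, of growing order, with $0<\Delta\to0$ and $W_2\ge c_\lambda\sqrt\Delta$.

**(c)** If $\lambda\ge2$ is an integer and $d$ is any of $d_{TV}$, $d_K$, $W_p$ $(1\le p\le\infty)$, then
$$c_{q,\lambda}\,\Delta\le d(F,Z(\lambda))\le C_{q,\lambda}\,\Delta ,$$
with positive constants depending only on $q$ and $\lambda$.

**(d)** If $\lambda=1$ and $q$ is fixed, then $\Delta\to0$ implies $d_{TV}(F,Z(1))\to0$. The linear rate fails: in the fourth chaos there is a sequence with $0<\Delta\to0$ and $d_K\ge c\sqrt\Delta$.

We prove more general statements that include the semicircle law. For $|a|\le1$, let $\nu_a$ be the centered law with free cumulants $a^{j-2}$, $j\ge2$. Its density is
$$\rho_a(x)=\frac{\sqrt{4-(x-a)^2}}{2\pi(1+ax)}\qquad\text{on }\Sigma_a=[a-2,a+2].$$
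Thus $\nu_0$ is the semicircle law, and $\nu_{1/\sqrt\lambda}$ is the law of $Z(\lambda)/\sqrt\lambda$.

For $F=I_q(f)$ of variance one, with law $\mu$, define
$$\gamma=\varphi(F^3)-a,\qquad \delta^2=\varphi(F^4)-2a\varphi(F^3)+a^2-2,\qquad m=\delta^2+|\gamma| .$$
We shall see that $\delta^2\ge\gamma^2$. Since $\delta^2=\kappa_4-a^2-2a\gamma$, the quantity $m$ is comparable to $\max(|\kappa_3-a|,|\kappa_4-a^2|)$.

**Theorem 2.** For all $q\ge1$ and $|a|\le1$:

(i) $d_{\mathcal C_2}(\mu,\nu_a)\le m$;

(ii) $|\mu(-\infty,x]-\nu_a(-\infty,x]|\le6\delta/\sqrt{1+ax}$ for $x$ in the interior of $\Sigma_a$;

(iii) $W_2(\mu,\nu_a)\le70\,\delta$.

**Theorem 3.** Fix $q$.

(i) Let $|a|\le3/4$. For each distance $d$ in Theorem 1(c),
$$c_q\,m\le d(\mu,\nu_a)\le C_q\,m.$$
Moreover, if $m\le m_0(q)$, there are $b=1+O(m)$ and $c=a+O(m)$ such that $a+(F-c)/b$ has density $\rho_a(x)(1+O(m))$, uniformly in $x$. The implied constants depend only on $q$.

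(ii) Let $a=1$ and $0<\eta<1$. If $m\le m_0(q,\eta)$, then $\mu$ has a density on $(-1+\eta,3-\eta)$, which differs from $\rho_1$ by at most $C_{q,\eta}\,m$.

At $a=0$ we obtain, for all mirror symmetric kernels,
$$W_2(F,s)\le70\sqrt{\kappa_4},\qquad d_{TV}(F,s)\asymp_q\max(|\kappa_3|,\kappa_4).$$
The first bound doubles Cébron's exponent and removes the dependence on $q$. The second is the free counterpart of [13].

Theorem 3 is a form of superconvergence. This phenomenon was discovered for sums of free variables by Bercovici and Voiculescu [3], and on classical Wiener chaos by Herry, Malicet and Poly [9].

## 2. An identity in Fock space

Let $\mathcal H_k=L^2(\mathbb R_+^k)$, $\mathcal H_0=\mathbb C\Omega$ and $\mathcal F=\bigoplus_{k\ge0}\mathcal H_k$. Elements of $\mathcal H_k$ have *degree* $k$. Inner products are linear in the first argument.

We use the isometry and product formula of Biane and Speicher [4]. They say that $F$ acts on $\mathcal F$ by
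$$Fh=\sum_{r=0}^q f\frown_r h,\qquad (f\frown_r h)(t,u)=\int f(t,y_r,\dots,y_1)\,h(y_1,\dots,y_r,u)\,dy ,$$
where the contraction is zero if $h$ has degree less than $r$. The law of $F$ is its spectral measure at $\Omega$.

Define $T_r:\mathcal H_r\to\mathcal H_{q-r}$ by $T_rh=f\frown_rh$. In degrees at least $r$, the map $h\mapsto f\frown_rh$ is $T_r\otimes1$. Mirror symmetry gives $T_r^*=T_{q-r}$, and $T_rT_r^*$ has kernel $f\frown_rf$, up to reversal of variables. Hence
$$\|T_r\|^2\le\|T_rT_r^*\|_{HS}=\|f\frown_rf\|,\qquad \|F\|\le\sum_r\|T_r\|\le(q+1)\|f\|. \tag{1}$$
Since $(h\frown_rf)^*=f\frown_rh^*$, we also have $\|h\frown_rf\|\le\|T_r\|\|h\|$. For even $q$, the operator $T=T_{q/2}$ is self-adjoint.

Now let $\|f\|=1$ and $a\in\mathbb R$, and put
$$g=\sum_{r=1}^{q-1}f\frown_rf-af .$$
The vector $g$ lives in degrees $1,\dots,2q-1$, so $(F-a)f=\Omega+f\otimes f+g$ is an orthogonal sum. As in [12, Lemma 5.1], it follows that
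$$\|g\|=\delta,\qquad\langle g,f\rangle=\gamma,\qquad|\gamma|\le\delta .$$

Let $(e_k)_{k\ge0}$ be the standard basis of $\ell^2$. Define an isometry $V:\ell^2\to\mathcal F$ and a Jacobi matrix $J$ by
$$Ve_k=f^{\otimes k},\qquad Je_0=e_1,\qquad Je_k=e_{k+1}+ae_k+e_{k-1}\quad(k\ge1),$$
where $f^{\otimes0}=\Omega$.

**Lemma 4.** The operator $E=FV-VJ$ satisfies $Ee_0=0$ and, for $k\ge1$,
$$Ee_k=g\otimes f^{\otimes(k-1)},\qquad V^*Ee_k=\gamma e_k .$$
Moreover $\|E\|\le\sqrt2\,\delta$.

*Proof.* The operator $F$ contracts at most $q$ variables, so $F(f\otimes h)=(Ff)\otimes h$. This gives the formula for $Ee_k$.

The vector $Ee_k$ has norm $\delta$ and lives in degrees strictly between $(k-1)q$ and $(k+1)q$. It is therefore orthogonal to $f^{\otimes j}$ for $j\ne k$, which gives $V^*E$. It is also orthogonal to $Ee_j$ for $|j-k|\ge2$. Splitting a vector into its even and odd coordinates gives the norm bound. ∎

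Let $|a|\le1$ and $\operatorname{Im}z\neq0$. Write $z=a+w+1/w$ with $|w|<1$. Direct substitution shows that
$$u_z:=(z-J)^{-1}e_0=G(z)\sum_{k\ge0}w^ke_k,\qquad G(z)=\frac w{1+aw}. \tag{2}$$
Since $z-1/G=G/(1-aG)$, the function $G$ is the Cauchy transform of $\nu_a$. Thus $\nu_a$ is the spectral measure of $J$ at the cyclic vector $e_0$, and $J$ has spectrum $\Sigma_a$. We write $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$.

## 3. Integrality of the rate

In this section $\varphi(F^2)=\lambda$. For the normalized variable $F/\sqrt\lambda$ and $a=\lambda^{-1/2}$,
$$\delta^2=\Delta/\lambda^2,\qquad\gamma=(\varphi(F^3)-\lambda)/\lambda^{3/2}. \tag{3}$$
In particular $|\varphi(F^3)-\lambda|\le\sqrt{\lambda\Delta}$.

**Lemma 5.** One has $\operatorname{dist}(\lambda,\mathbb Z)\le2\sqrt{\lambda\Delta}+8\Delta$. If $\lambda$ is a positive integer, then
$$\Delta/\lambda^2\le m\le6\Delta/\sqrt\lambda. \tag{4}$$

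*Proof.* We first find an integer $n$ such that
$$|3\lambda-2\varphi(F^3)-n|\le8\Delta. \tag{5}$$
If $q$ is odd, then $\varphi(F^3)=0$, so $\lambda\le\Delta$ and $n=0$ works.

If $q$ is even, let $t_i$ be the eigenvalues of $T$. Then $\lambda=\sum t_i^2$, $\varphi(F^3)=\sum t_i^3$, and
$$\Delta=\sum_it_i^2(1-t_i)^2+\sum_{0<r<q,\ r\ne q/2}\|T_rT_r^*\|_{HS}^2. \tag{6}$$
For every real $t$,
$$|3t^2-2t^3-\mathbf 1_{t>1/2}|\le8t^2(1-t)^2 .$$
For $t\le1/2$ this reduces to $3-2t\le8(1-t)^2$, and the other case follows by $t\mapsto1-t$. Summing over the eigenvalues gives (5) with $n=\#\{i:t_i>1/2\}$.

From (5), $|\lambda-n|\le2\sqrt{\lambda\Delta}+8\Delta$. Now let $\lambda$ be a positive integer. If $\Delta\le1/(25\lambda)$, this bound is less than $1$, so $n=\lambda$, and (5) gives $|\varphi(F^3)-\lambda|\le4\Delta$. Otherwise $|\varphi(F^3)-\lambda|\le\sqrt{\lambda\Delta}\le5\lambda\Delta$. In both cases (4) follows from (3). ∎

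## 4. Proof of Theorem 2

### Part (i)

By Duhamel's formula,
$$X_t:=e^{itF}V-Ve^{itJ}=i\int_0^te^{i(t-s)F}Ee^{isJ}\,ds ,$$
so $\|X_t\|\le|t|\|E\|$. Consequently
$$\hat\mu(t)-\hat\nu_a(t)=\langle X_te_0,\Omega\rangle=i\int_0^t\big\langle Ee^{isJ}e_0,\;Ve^{i(s-t)J}e_0+X_{s-t}e_0\big\rangle\,ds .$$
Since $Ee_0=0$ and $\|(e^{isJ}-1)e_0\|\le|s|$, the integrand has modulus at most $|\gamma||s|+2\delta^2|t-s|$. This proves (i).

In particular $\mu=\nu_a$ if $\delta=0$. For the rest of this section assume $\delta>0$.

### Part (ii)

Let $R(z)=(z-F)^{-1}$. From $(z-F)Vu_z=\Omega-Eu_z$ we get $R(z)\Omega=Vu_z+R(z)Eu_z$. Using this at $z$ and at $\bar z$ gives $G_\mu-G=H_1+H_2$, where
$$H_1=\langle V^*Eu_z,u_{\bar z}\rangle=\gamma\,\frac{G^2w^2}{1-w^2},\qquad H_2=\langle R(z)Eu_z,Eu_{\bar z}\rangle .$$

Fix $x$ in the interior of $\Sigma_a$. Put $M=(1+ax)^{-1/2}$ and $z=x+iy$ with $y>0$. If $1/w=re^{i\alpha}$, then $r>1$ and $x=a+(r+1/r)\cos\alpha$. Hence
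$$|G|^{-2}-(1+ax)=(r-1/r)(r+a\cos\alpha)\ge0 .$$
Thus $|G|\le M$ and $\|u_z\|^2=|\operatorname{Im}G|/y\le M/y$. By Lemma 4,
$$|H_1|\le\delta M/y,\qquad|H_2|\le2\delta^2M/y^2. \tag{7}$$

We also need the integral of $H_1$. Since $dz=(1-w^{-2})dw$, we have $H_1\,dz=-\gamma w^2(1+aw)^{-2}dw$. For $0\le t\le1$,
$$|1+taw|\ge\max\big(1-t,\ |1+aw|/2\big).$$
Integrating along the segment from $0$ to $w=w(x+i\eta)$ gives, for every $\eta>0$,
$$\Big|\int_\eta^\infty H_1(x+iy)\,dy\Big|\le\delta|w|\int_0^1\frac{dt}{|1+taw|^2}\le\frac{4\delta|w|}{|1+aw|}\le4\delta M. \tag{8}$$

We pass to distribution functions by a smoothing inequality in the spirit of Bai [2]. For real $u$,
$$\Big|\mathbf 1_{u\ge0}-\frac12-\frac{\arctan u}\pi-\frac u{\pi(1+u^2)}\Big|\le\frac1{2(1+u^2)} .$$
With $|u|=\cot\alpha$, this is $0\le\alpha-\sin\alpha\cos\alpha\le\frac\pi2\sin^2\alpha$ on $[0,\pi/2]$. The upper bound holds because the difference of its two sides vanishes at both endpoints and first increases, then decreases.

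Put $u=(x-t)/\eta$ and integrate in $t$ against a probability measure $\nu$. This gives
$$\Big|\nu(-\infty,x]-\frac12-\frac1\pi\int_\eta^\infty\operatorname{Re}G_\nu(x+iy)\,dy-\frac\eta\pi\operatorname{Re}G_\nu(x+i\eta)\Big|\le\frac\eta2|G_\nu(x+i\eta)| .$$
Apply this to $\mu$ and $\nu_a$, and use (7) and (8). The difference of the two distribution functions at $x$ is at most
$$M\Big[\frac1\pi\Big(4\delta+\frac{2\delta^2}\eta\Big)+\Big(\frac1\pi+\frac12\Big)\Big(\delta+\frac{2\delta^2}\eta\Big)+\eta\Big]$$
in absolute value. For $\eta=\sqrt2\,\delta$ this is less than $6\delta M$, which proves (ii).

### Part (iii)

The first assertion of the next lemma is the one-dimensional case of an inequality of Peyre [15].

**Lemma 6.** Let $\nu,\nu'$ be probability measures on a compact interval, and let $D$ be the difference of their distribution functions. Suppose $\nu$ has a density $\rho$ that is continuous and positive in the interior, with $1/\rho$ integrable. Then
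$$W_2(\nu,\nu')^2\le4\int D^2/\rho.$$
If $\nu'$ has a continuous density at least $\rho/2$, then also $W_\infty(\nu,\nu')\le2\sup|D|/\rho$.

*Proof.* Suppose first that $\nu'$ has a continuous density. Let $\rho^{(s)}$ and $x_s$ be the density and quantile function of $(1-s)\nu+s\nu'$. Implicit differentiation gives $|\partial_sx_s|=(|D|/\rho^{(s)})(x_s)$, which proves the $W_\infty$ bound. It also gives
$$\|\partial_sx_s\|_{L^2(0,1)}^2=\int D^2/\rho^{(s)}\le(1-s)^{-1}\int D^2/\rho .$$
Taking square roots and integrating in $s$ proves the $W_2$ bound. The general case follows by weak approximation and dominated convergence. ∎

Let $\mu'$ be the image of $\mu$ under the nearest-point map onto $\Sigma_a$. Its distribution function agrees with that of $\mu$ in the interior of $\Sigma_a$. Since $\int_{\Sigma_a}\frac{dx}{(1+ax)\rho_a(x)}=2\pi^2$, part (ii) and Lemma 6 give
$$W_2(\mu',\nu_a)\le12\sqrt2\,\pi\delta<54\,\delta .$$

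It remains to bound $W_2(\mu,\mu')$. Put
$$P=\mathbf 1_{(a+2,\infty)}(F),\qquad A=(F-a-2)P\ge0,\qquad B=a+2-J\ge0 .$$
Then $A\,PV+PV\,B=PE$. Applying this to $e_0$ gives $A\Omega=-PVBe_0$. Differentiating $e^{-tA}PVe^{-tB}Be_0$ in $t$ gives
$$PVBe_0=\int_0^\infty e^{-tA}PE\,Be^{-tB}e_0\,dt .$$

Since $1+ax\ge1-(x-a)^2/4$, we have $\rho_a(x)\le\frac2\pi(4-(x-a)^2)^{-1/2}$. So the spectral measure of $B$ at $e_0$ gives $[0,s]$ mass at most $\sqrt s$. Using $s^2e^{-2ts}\le\int_s^\infty2t\sigma^2e^{-2t\sigma}d\sigma$, we obtain
$$\|Be^{-tB}e_0\|^2\le\int_0^\infty2t\sigma^{5/2}e^{-2t\sigma}d\sigma=\Gamma(7/2)(2t)^{-5/2}\le t^{-5/2}.$$
As $\|B\|\le4$, it follows that
$$\|A\Omega\|\le\|E\|\int_0^\infty\min(4,t^{-5/4})\,dt\le8\sqrt2\,\delta .$$
The left endpoint is treated in the same way. Hence
$$W_2(\mu,\mu')^2\le\int\operatorname{dist}(x,\Sigma_a)^2\,d\mu\le256\,\delta^2,$$
and (iii) follows from the triangle inequality. ∎

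## 5. Continuing the inverse Cauchy transform

For $0<\tau<1$, let
$$\mathcal D=\{w\in\mathbb C:\ |w|<2,\ \ |1-tw|>\tau\ \text{ for all }t\in[-|a|,|a|]\}.$$
This is an open neighbourhood of $0$. In this section, constants depend only on $q$ and $\tau$.

**Proposition 7.** There are $\delta_0,C>0$ with the following property. If $|a|\le1$ and $\delta\le\delta_0$, there is a holomorphic function $\theta$ on $\mathcal D$, with $|\theta|\le Cm$, such that for all sufficiently small $w\ne0$,
$$G_\mu\Big(a+w+\frac1w+\theta(w)\Big)=\frac w{1+aw}. \tag{9}$$

*Proof.* We look for $R(z)\Omega$ as a multiple of a geometric series $\sum_np^{\otimes n}$, with $p=wf+y$ and $y$ small.

**Step 1: the equation for $y$.** Put $L=40\tau^{-3}$. Let $\mathcal B\subset\mathcal F$ be the Banach algebra with product $\otimes$ and norm $\|h\|_L=\sum_kL^k\|h_k\|$, where $h_k$ is the component of degree $k$. Let $\Pi$ delete the component of degree $0$. On $\mathcal B$, the map $h\mapsto f\frown_rh$ has norm at most $L^{q-2r}\|T_r\|$. Therefore
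$$Q_ph:=F(h\otimes p)-(Fh)\otimes p$$
satisfies $\|Q_ph\|_L\le C\|p\|_L\|h\|_L$. For $h$ of degree $j\ge q$ we have $Q_ph=0$. For $h$ of degree $j<q$,
$$Q_ph=\sum_{s=1}^{q-j}(T_jh)\frown_sp. \tag{10}$$

For $y\in\Pi\mathcal B$, let $v=v(y)$ be the part of $\sum_{n\ge1}y^{\otimes n}$ of degree less than $q$. It is a polynomial in $y$. We will solve
$$(1+aw)y=w^2g+w\,\Pi\big(Q_y\Omega+wQ_fv+Q_yv\big). \tag{11}$$
The part of the last bracket that is linear in $y$ is $Q_y\Omega+wQ_fy$. The remaining part has Lipschitz constant at most $C\varepsilon$ on the ball of radius $\varepsilon\le1$.

**Step 2: the linear part.** By (1), $\|T_r\|\le\sqrt\delta$ for $r\notin\{0,q/2,q\}$.

If $q$ is even, then $\|T^2-aT\|\le\delta$, so every eigenvalue of $T$ is within $\sqrt\delta$ of $0$ or $a$. There is thus an orthogonal projection $P$ on $\mathcal H_{q/2}$ with $\|T-aP\|\le\sqrt\delta$. The map $P'h=(Ph^*)^*$ is also an orthogonal projection. On $\mathcal H_{q/2}$, the map $h\mapsto h\frown_{q/2}f=(Th^*)^*$ is within $\sqrt\delta$ of $aP'$.

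Define a degree-preserving operator $A_w$ on $\Pi\mathcal B$. It is zero if $q$ is odd. If $q$ is even, it is
$$A_w=\begin{cases}0&\text{in degrees}<q/2,\\ aP+wa^2P'P&\text{in degree }q/2,\\ aP\otimes1&\text{in degrees}>q/2.\end{cases}$$
We claim that
$$\|\Pi(Q_y\Omega+wQ_fy)-A_wy\|_L\le(L^{-1}+C\sqrt\delta)\|y\|_L. \tag{12}$$
First, $Q_y\Omega=\sum_{r=1}^qf\frown_ry$. The term $r=q$ has operator norm at most $L^{-q}$. The term $r=q/2$ is within $\sqrt\delta$ of $aP\otimes1$. The other terms have operator norm $O(\sqrt\delta)$.

Second, by (10), $Q_fy$ is a sum of terms $(T_jy_j)\frown_sf$ with $1\le j,s\le q-1$. Each has Hilbert norm at most $\|T_j\|\|T_s\|\|y_j\|$, which is at most $\sqrt\delta\|y_j\|$ unless $j=s=q/2$. That remaining term is $a^2P'Py_{q/2}+O(\sqrt\delta\|y_{q/2}\|)$. This proves (12).

Next, for $w\in\mathcal D$,
$$\|(1+aw-wA_w)^{-1}\|\le5\tau^{-3}. \tag{13}$$
In degrees other than $q/2$, the operator is $1+aw$ or $(1+aw(1-P))\otimes1$, and its inverse has norm at most $1/\tau$. In degree $q/2$ it factors as
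$$(1-a^2w^2P'P)(1+aw(1-P)),$$
and
$$(1-a^2w^2P'P)^{-1}=1+a^2w^2P'P(1-a^2w^2PP'P)^{-1}P .$$
Since $0\le PP'P\le1$ and $|1-t^2w^2|>\tau^2$ for $|t|\le|a|$, this operator has norm at most $1+4\tau^{-2}$. This proves (13).

**Step 3: solving the equation.** Subtract $wA_wy$ from both sides of (11) and apply the inverse in (13). The result is an equation $y=\Phi_w(y)$ with $\|\Phi_w(0)\|_L\le C|w|^2\delta$. By (12) and the choice of $L$, the Lipschitz constant of $\Phi_w$ on the ball of radius $\varepsilon$ is at most $\frac14+C\sqrt\delta+C\varepsilon$.

Choose $\varepsilon$ small, then $\delta_0$ small. Then $\Phi_w$ is a $\frac12$-contraction of this ball for every $w\in\mathcal D$. Its fixed point $y(w)$ is holomorphic in $w$, being the uniform limit of the iterates, and
$$\|y\|_L+\|v\|_L\le C|w|^2\delta. \tag{14}$$

**Step 4: the component along $f$ is $O(m)$.** Put $y^{(k)}=\langle y,f^{\otimes k}\rangle$ for $k\ge1$. By self-adjointness of $F$ and Lemma 4,
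$$\langle Q_y\Omega,f^{\otimes k}\rangle=\langle y,Ff^{\otimes k}\rangle-\langle y,f^{\otimes(k-1)}\rangle=y^{(k+1)}+ay^{(k)}+\langle y,Ee_k\rangle .$$
The vectors $v$ and $v\otimes f$ have no component of degree divisible by $q$, so they are orthogonal to the range of $V$. Therefore
$$\langle Q_fv,f^{\otimes k}\rangle=\langle v\otimes f,Ff^{\otimes k}\rangle-\langle v,Ff^{\otimes(k-1)}\rangle=\langle v\otimes f,Ee_k\rangle-\langle v,Ee_{k-1}\rangle .$$
Recall that $Ee_k$ has norm at most $\delta$ and lives in degrees greater than $(k-1)q$. By (14), the three inner products involving $E$ are $O(\delta^2L^{-qk})$, and so is $\langle Q_yv,f^{\otimes k}\rangle$.

Pairing (11) with $f^{\otimes k}$ now gives
$$y^{(k)}=wy^{(k+1)}+w^2\gamma\mathbf 1_{k=1}+O(\delta^2L^{-qk}).$$
Since $|w|<2$, $L\ge40$ and $y^{(k)}=O(L^{-qk})$, iteration yields $|y^{(1)}|\le Cm$. Define
$$\theta(w)=\langle y,f\rangle+\langle v\otimes y,f\rangle .$$
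This function is holomorphic on $\mathcal D$, and $|\theta|\le Cm$.

**Step 5: identifying the resolvent.** For small $w\ne0$, the vector $p=wf+y$ has $\|p\|_L<1$. Put $U=\sum_{n\ge0}p^{\otimes n}\in\mathcal B$. Its part of degree less than $q$ is $\Omega+v$. From $U=\Omega+U\otimes p$ we get
$$FU=\psi+(FU)\otimes p,\qquad\psi:=f+Q_p(\Omega+v),$$
and hence $FU=\psi\otimes U$.

The component of $\psi$ of degree $0$ is $\langle(\Omega+v)\otimes p,f\rangle=w+\theta(w)$. Since $Q_f\Omega=\Omega+af+g$, equation (11) says exactly that $w\,\Pi\psi=(1+aw)p$. Using $p\otimes U=U-\Omega$, we conclude that
$$\big(a+w+1/w+\theta(w)-F\big)U=(a+1/w)\,\Omega .$$
For small $w$ the operator on the left is invertible. As $\langle U,\Omega\rangle=1$, this proves (9). ∎

## 6. Proof of Theorem 3

### Part (i): the density

Take $\tau=1/20$, so that $\mathcal D$ contains the closed disc $|w|\le5/4$. Assume $m$ is small, and put
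$$K(w)=a+w+1/w+\theta(w).$$
As in [3], the endpoints of the support will be critical values of the inverse Cauchy transform.

By (9) and the injectivity of $G_\mu$ near infinity, $K(\bar w)=\overline{K(w)}$ on the disc. Cauchy's estimate and the intermediate value theorem give real critical points $w_\pm=\pm1+O(m)$ of $K$. Put
$$x_\pm=K(w_\pm)=a\pm2+O(m),\qquad c=\frac{x_++x_-}2,\qquad b=\frac{x_+-x_-}4 .$$

The holomorphic function $w(K(w)-x_\pm)=(w\mp1)^2+O(m)$ vanishes to second order at $w_\pm$. Its quotient by $(w-w_\pm)^2$ is $1+O(m)$ on the circle $|w|=5/4$, and hence on the disc. So there are holomorphic functions $h_\pm$ on the disc with
$$h_\pm^2=w(K-x_\pm),\qquad h_\pm(w)=w\mp1+O(m).$$
They satisfy $h_-^2-h_+^2=4bw$. It follows that $\zeta=(h_-+h_+)/(h_--h_+)$ satisfies
$$\zeta(w)=w+O(m),\qquad\zeta(0)=0,\qquad K=c+b(\zeta+1/\zeta).$$
By Rouché's theorem, $\zeta$ has a holomorphic inverse $\omega(\zeta)=\zeta+O(m)$ on a neighbourhood of $|\zeta|\le6/5$.

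Let $\tilde\mu$ be the law of $a+(F-c)/b$. By (9),
$$G_{\tilde\mu}(a+\zeta+1/\zeta)=\frac{b\,\omega(\zeta)}{1+a\omega(\zeta)}=\frac\zeta{1+a\zeta}+\sum_{n\ge1}\beta_n\zeta^n .$$
Here the $\beta_n$ are real, and $|\beta_n|\le Cm(5/6)^n$ by Cauchy's estimate. The identity holds for small $\zeta$, hence for all nonreal $\zeta$ in the unit disc.

By Stieltjes inversion, $\tilde\mu$ is absolutely continuous and supported on $\Sigma_a$. At $x=a+2\cos t$, $0\le t\le\pi$, its density is
$$\rho_a(x)+\frac1\pi\sum_n\beta_n\sin nt=\rho_a(x)+O(m\sin t).$$
For $|a|\le3/4$, $\rho_a(x)$ is comparable to $\sin t$. So this density is $\rho_a(x)(1+O(m))$.

### Part (i): the distances

For small $m$, the density estimate gives $d_{TV}(\tilde\mu,\nu_a)\le Cm$. It also shows that the distribution functions of $\tilde\mu$ and $\nu_a$ differ at $x$ by at most
$$Cm\min\big(\nu_a(-\infty,x],\,\nu_a[x,\infty)\big)\le Cm\,\rho_a(x).$$
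Lemma 6 then gives $W_\infty(\tilde\mu,\nu_a)\le Cm$.

The affine map $x\mapsto c+b(x-a)$ sends $\tilde\mu$ to $\mu$. It moves $\nu_a$ by $O(m)$ in $W_\infty$. It does so in $d_{TV}$ as well, because the densities $\rho_a$ have uniformly bounded support and variation. This proves all the upper bounds for small $m$. For larger $m$ they are trivial, since by (1) both laws are supported in $[-q-3,q+3]$.

For the lower bounds, note that $\gamma$ and $\kappa_4-a^2$ are the integrals of $x^3$ and $x^4$ against $\mu-\nu_a$. Thus $m\le C_qW_1(\mu,\nu_a)$. Finally, $W_1\le W_p$ and $W_1\le(2q+6)d_K\le(2q+6)d_{TV}$.

### Part (ii)

Let
$$S=\{x+iy:\ -1+\eta<x<3-\eta,\ y>-\eta/4\},$$
and let $S'$ be its $\eta/4$-neighbourhood. For $z\in S'$, let $w(z)$ be the solution of $z=1+w+1/w$ in the lower half-plane.

On $S'$ we have $|w(z)|<2$. The argument of $w(z)$ stays away from $0$ and $-\pi$, by compactness and because it tends to $-\pi/2$ at infinity. Hence $w(S')\subset\mathcal D$ for some $\tau=\tau(\eta)$.

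For small $m$, Rouché's theorem shows that $z\mapsto z+\theta(w(z))$ has a holomorphic right inverse $\chi:S\to S'$ with $\chi(z)=z+O(m)$. By (9),
$$G_\mu(z)=\frac{w(\chi(z))}{1+w(\chi(z))}$$
for $z\in S$ with large imaginary part. By analytic continuation this holds for all $z\in S$ with $\operatorname{Im}z>0$. Thus $G_\mu$ extends continuously to $(-1+\eta,3-\eta)$, where it equals $G+O(m)$. Stieltjes inversion completes the proof. ∎

## 7. Examples and proof of Theorem 1

The inequality in (a) is Lemma 5. The inequality in (b) follows from Theorem 2(iii), (3) and scaling. Part (c) follows from Theorem 3(i) and (4), because $\lambda^{-1/2}<3/4$ for $\lambda\ge2$.

For $\lambda=1$, Theorem 3(ii) and (4) give
$$\limsup_{\Delta\to0}d_{TV}(\mu,\nu_1)\le\nu_1\big(\mathbb R\setminus(-1+\eta,3-\eta)\big).$$
Letting $\eta\to0$ proves the convergence in (d).

It remains to give three examples, which all come from one family. Let $q=2n$ and let $\lambda\ge1$ be an integer. Take finitely many real orthonormal functions $\xi_{ij}\in\mathcal H_1$, and real numbers $c_{ij}$ with $\sum_jc_{ij}^2=1$ for each $i$. Put
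$$v_i=\sum_jc_{ij}\,\xi_{ij}^{\otimes n},\qquad f=\sum_{i=1}^\lambda v_i\otimes v_i .$$
Then $T$ is a projection of rank $\lambda$. For $0<r<n$, the nonzero singular values of $T_r$ and $T_{q-r}$ are the nonzero $|c_{ij}|$. By (6),
$$\Delta=(2n-2)\sum_{i,j}c_{ij}^4. \tag{15}$$

**Every integer rate occurs.** Take $c_{ij}=N^{-1/2}$ for $1\le j\le N$, and call the resulting vectors $u_i$. Then $\Delta=(q-2)\lambda/N\to0$. This completes (a).

**The linear rate fails for $\lambda=1$.** In the previous example take $\lambda=1$ and $n=2$, so that $\Delta=2/N$. Put $\alpha=N^{-1/2}$ and $X=I_2(u_1)$. Since $u_1\frown_1u_1=\alpha u_1$, the variable $X$ has law $\nu_\alpha$, and the product formula gives
$$F=X^2-\alpha X-1 .$$
The law of $F$ therefore gives $(-\infty,-1)$ mass $\nu_\alpha((0,\alpha))\sim\alpha/\pi$, whereas $Z(1)\ge-1$. Hence $d_K\ge c\sqrt\Delta$. This completes (d).

**The exponent $1/2$ is optimal uniformly in $q$.** Put
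$$B=4\lambda+1,\qquad N=n^4,\qquad\varepsilon=12B/n,$$
with $n$ large. Let $\xi$ be a real unit vector orthogonal to all the $\xi_{ij}$. Take
$$v_1=\sqrt{1-\varepsilon^2}\,u_1+\varepsilon\,\xi^{\otimes n},\qquad v_i=u_i\quad(i\ge2).$$
By (15), $0<\Delta\le C_\lambda n^{-3}$.

Let $X=I_n(u_1)$ and $Y=I_n(\xi^{\otimes n})$. Then $Y=U_n(s)$, where $s=I_1(\xi)$ is semicircular and free from $X$, and $U_n(2\cos t)=\sin((n+1)t)/\sin t$. Expanding $f$ gives
$$F=F'+\varepsilon\sqrt{1-\varepsilon^2}\,(XY+YX),$$
where $F'$ collects the terms $u_i\otimes u_i$ and $\xi^{\otimes2n}$. By (1),
$$\|X\|\le3,\qquad\|Y\|\le n+1,\qquad\|I_{2n}(u_i\otimes u_i)\|\le4 .$$
Also $\varepsilon^2\|I_{2n}(\xi^{\otimes2n})\|\le1$ for large $n$. Thus $\|F'\|\le B$ and $\|F\|\le C_\lambda$.

Let $p$ be the spectral projection of $s$ for the set $\{2\cos t:0\le t\le1/(n+1)\}$. Then $\varphi(p)\ge cn^{-3}$ and $Yp\ge(n/2)p$. Since $X$ is centered, has variance one and is free from $s$, and since $\varphi(Y)=0$,
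$$\|(XY+YX)p\|_2^2=\varphi(Y^2p)+\varphi(Y^2)\varphi(p)\ge(n/2)^2\varphi(p).$$
Hence $\|Fp\|_2\ge2B\|p\|_2$ for large $n$. Writing $\mu_F$ for the law of $F$, we get
$$4B^2\varphi(p)\le\varphi(pF^2)\le B^2\varphi(p)+\|F\|^2\,\mu_F(|x|>B).$$
So $\mu_F(|x|>B)\ge c_\lambda n^{-3}$. Since $\|Z(\lambda)\|\le1+2\sqrt\lambda\le B-1$,
$$W_2(F,Z(\lambda))^2\ge\mu_F(|x|>B)\ge c_\lambda'\,\Delta .$$
This completes (b) and the proof of Theorem 1. ∎

The last example shows that the constant in Theorem 1(c) must depend on $q$ for $W_2$. I do not determine whether it must for $d_{TV}$, nor the exact total variation rate when $\lambda=1$.
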